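\documentclass[11pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\SB}{\mathcal{S}_B^N}

\title[A Counting Proof for the $d$ Dimensional Kac Model]{A Counting Proof that Cercignani's Conjecture Fails for the $d$ Dimensional Kac Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Einav proved that the entropy-entropy production ratio $\Gamma_N$ of the $d$ dimensional Kac model is $O(N^{-\eta})$ for every $\eta<1$. We give a short proof of the stronger bound $\Gamma_N\leq 2(d-1)/(d(N-1)-1)$, for all $d,N\geq 2$. The test density is a step function. It decays geometrically in the number of collisions needed to reach a state from one of $N$ small spherical caps, and it is estimated by counting caps.
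\end{abstract}

\maketitle

\section{Introduction}\label{sec: introduction}
A basic question about the spatially homogeneous Boltzmann equation is how fast its solutions approach equilibrium. In 1956 Kac \cite{Kac} proposed to study it through a linear model, in which $N$ particles with scalar velocities undergo random binary collisions. He conjectured that the model has a spectral gap that is uniform in $N$. This was proved by Janvresse \cite{Jan}, and the gap was computed by Carlen, Carvalho and Loss \cite{CCL} and by Maslen \cite{Maslen}.

The $L^2$ norm of a nearly tensorised state can be exponentially large in $N$, so entropy is a better measure of the distance to equilibrium. The many particle form of Cercignani's conjecture asks whether the smallest ratio of entropy production to entropy, $\Gamma_N$, stays away from zero. For Kac's model Villani \cite{Villani} showed that $\Gamma_N\geq 2/(N-1)$, and conjectured that $1/N$ is the true order. Carlen, Carvalho, Le Roux, Loss and Villani \cite{CCRLV} proved that $\Gamma_N\to0$, and Einav \cite{Einav1} obtained $\Gamma_N=O(N^{-\eta})$ for all $\eta<1$. Recently Gao, Wang and Xia \cite{GWX} showed that $\Gamma_N=2/(N-1)$.

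Our subject is the $d$ dimensional model, $d\geq2$, which goes back to McKean \cite{McKean} and conserves momentum as well as energy. Its spectral gap was determined in \cite{CGL}.

\begin{definition}
For $N\geq2$ the Boltzmann sphere is
\[
\SB=\Big\{V=(v_1,\dots,v_N)\in(\mathbb{R}^d)^N \;\Big\vert\; \sum_{i=1}^N|v_i|^2=N,\ \sum_{i=1}^N v_i=0\Big\}.
\]
We write $\sigma$ for its uniform probability measure and $\langle\cdot,\cdot\rangle$ for the inner product of $L^2(\sigma)$.
\end{definition}

For $i<j$ and $\omega\in\mathbb{S}^{d-1}$, the \emph{collision} $T_{ij}^\omega:\SB\to\SB$ replaces $v_i$ and $v_j$ by
\[
\frac{v_i+v_j}{2}+\frac{|v_i-v_j|}{2}\,\omega
\qquad\text{and}\qquad
\frac{v_i+v_j}{2}-\frac{|v_i-v_j|}{2}\,\omega ,
\]
and keeps the other velocities. The master equation is $\partial_tF=-N(I-Q)F$, where
\[
QF(V)=\binom{N}{2}^{-1}\sum_{i<j}\int_{\mathbb{S}^{d-1}}F\big(T_{ij}^\omega V\big)\,d\omega
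\]
and $d\omega$ is the uniform probability measure.

\begin{definition}
The entropy, the entropy production and their optimal ratio are
\[
H_N(F)=\langle \log F,F\rangle,\qquad
D(F)=\langle \log F,N(I-Q)F\rangle,\qquad
\Gamma_N=\inf\frac{D(F)}{H_N(F)} .
\]
The infimum runs over the probability densities on $\SB$ with $0<H_N(F)<\infty$ that are symmetric, that is, invariant under permutations of the particles.
\end{definition}

The main theorem of Einav's paper \cite{Einav2} states that $\Gamma_N\leq C_\eta/N^{\eta}$ for every $0<\eta<1$. We prove it in the following stronger form.

\begin{theorem}\label{thm: main}
For all $d\geq2$ and $N\geq2$,
\begin{equation}\label{eq: main}
\Gamma_N\leq\frac{2(d-1)}{d(N-1)-1}\leq\frac{2}{N-1}.
\end{equation}
In particular, $\Gamma_N\leq 4/N^{\eta}$ for every $0<\eta\leq1$.
\end{theorem}

The idea can be read from the first bound. A state in which all the particles but one share a velocity changes only when the exceptional particle collides, which happens at rate $2$. A collision has only $d-1$ free parameters, while the sphere has dimension $d(N-1)-1$. Thus a density concentrated within distance $\epsilon$ of such states has entropy about $(d(N-1)-1)\log(1/\epsilon)$, and should lose about $2(d-1)\log(1/\epsilon)$ of it per unit time.

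The proof in \cite{Einav2} conditions a product of Maxwellian mixtures to the sphere, and rests on a local central limit theorem for a law that varies with $N$. The work closest to ours is \cite{GWX}, on scalar velocities. The plan of fixing $N$, concentrating on states with one energetic particle, comparing the coefficients of a divergent logarithm, and then sending an exponent to its critical value appears there. The densities in \cite{GWX} are still conditioned products. Their analysis uses rescaled charts of the sphere, the asymptotics of the normalization, the limit law of the small velocities, and a passage to the limit in the collision integral. Our contribution is a test density that needs none of these steps, since its behaviour under a collision is built into its definition.

Two other ingredients have precedents. Densities concentrated near a pole were used by Carlen, Lieb and Loss \cite{CLL} to show that their entropy inequality on the sphere is sharp. Testing an entropy inequality on the exponential of a distance is the classical device of Herbst; see \cite{SY} for its use with the graph distance of a Markov chain. The proof of Theorem \ref{thm: main} relies on no result from the papers cited.

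Section \ref{sec: preliminaries} records some elementary geometry. In Section \ref{sec: density} we define the test density and estimate its normalization, and in Section \ref{sec: main} we prove Theorem \ref{thm: main}. Section \ref{sec: final} contains closing remarks.

\section{Preliminaries}\label{sec: preliminaries}
From now on $d$ and $N$ are fixed, and
\[
n=d(N-1)-1 .
\]
The letters $c$ and $C$ denote positive constants that depend only on $d$ and $N$ and may change from line to line. All distances are Euclidean.

\subsection{The Boltzmann Sphere}
The set $\SB$ is the sphere of radius $\sqrt N$ in a linear space of dimension $d(N-1)$, so it is a round sphere of dimension $n$. Hence the \emph{cap} $K(W,r)=\{V\in\SB: |V-W|\leq r\}$ with centre $W\in\SB$ satisfies
\begin{equation}\label{eq: caps}
c\min(r,1)^n\leq\sigma\big(K(W,r)\big)\leq Cr^n\qquad(r>0).
\end{equation}

For $0<r<1$, the sphere $\mathbb{S}^{d-1}$ has an \emph{$r$-net} of at most $Cr^{-(d-1)}$ points, that is, a subset that comes within distance $r$ of every point. Indeed, a maximal $r$-separated subset is an $r$-net, and the caps of radius $r/3$ around its points are disjoint and have measure at least $cr^{d-1}$ each.

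\subsection{The Collisions}
\begin{lemma}\label{lem: collisions}
The operator $Q$ is self adjoint on $L^2(\sigma)$. For all $V,W\in\SB$, $i<j$ and $\omega,\omega'\in\mathbb{S}^{d-1}$,
\begin{equation}\label{eq: lipschitz}
\big|T_{ij}^{\omega}V-T_{ij}^{\omega'}W\big|\leq|V-W|+\sqrt N\,|\omega-\omega'| .
\end{equation}
\end{lemma}
\begin{proof}
Make the orthogonal change of variables from $v_i,v_j$ to $(v_i+v_j)/\sqrt2$ and $u=(v_i-v_j)/\sqrt2$. Then $T_{ij}^\omega$ replaces $u$ by $|u|\omega$ and changes nothing else. Since $\big||u|-|u'|\big|\leq|u-u'|$ and $|u|\leq\sqrt N$, we have
\[
\big|T_{ij}^{\omega}V-T_{ij}^{\omega}W\big|\leq|V-W|,
\qquad
\big|T_{ij}^{\omega}W-T_{ij}^{\omega'}W\big|\leq\sqrt N\,|\omega-\omega'|,
\]
and \eqref{eq: lipschitz} follows. Averaging over $\omega$ is the same as averaging over the rotations $u\mapsto Ru$, $R\in SO(d)$. These preserve $\sigma$, and Haar measure is invariant under $R\mapsto R^{-1}$, so $Q$ is self adjoint.
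\end{proof}

\section{The Test Density and its Normalization}\label{sec: density}
Fix a unit vector $e\in\mathbb{R}^d$. For $1\leq m\leq N$, let $P_m\in\SB$ be the state with
\[
v_m=\sqrt{N-1}\,e,\qquad v_i=-\frac{e}{\sqrt{N-1}}\quad(i\neq m).
\]
A collision between equal velocities has no effect, so $T_{ij}^\omega P_m=P_m$ whenever $m\notin\{i,j\}$.

\begin{definition}\label{def: density}
Fix $a>d-1$. For $0<\epsilon<1$ let
\[
A_0=\bigcup_{m=1}^N K(P_m,\epsilon),\qquad
A_{k+1}=\big\{T_{ij}^\omega V: V\in A_k,\ i<j,\ \omega\in\mathbb{S}^{d-1}\big\}.
\]
Let $h(V)$ be the least $k<n$ with $V\in A_k$, and let $h(V)=n$ if there is none. The test density is
\[
F_\epsilon=\frac{\epsilon^{ah}}{Z_\epsilon},\qquad Z_\epsilon=\int_{\SB}\epsilon^{ah}\,d\sigma .
\]
\end{definition}

Thus $h$ counts the collisions needed to reach a state from $A_0$, up to a maximum of $n$. The sets $A_k$ are compact. They are also symmetric, because relabelling the particles permutes the $P_m$ and turns collisions into collisions. Hence $F_\epsilon$ is a symmetric probability density that takes finitely many values, all positive.

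\begin{lemma}\label{lem: normalization}
As $\epsilon\to0$,
\[
\log Z_\epsilon=n\log\epsilon+O(1)
\qquad\text{and}\qquad
p_\epsilon:=\int_{\SB\setminus A_0}F_\epsilon\,d\sigma\longrightarrow0 .
\]
\end{lemma}
\begin{proof}
We claim that, for $0\leq k<n$, the set $A_k$ is covered by at most $C\epsilon^{-(d-1)k}$ caps of radius $(k+1)\epsilon$. This is clear for $k=0$. Suppose it holds for $k$, and take an $(\epsilon/\sqrt N)$-net of $\mathbb{S}^{d-1}$ with at most $C\epsilon^{-(d-1)}$ points. Each $V\in A_k$ lies within $(k+1)\epsilon$ of a centre $W$ of the cover, and each $\omega$ lies within $\epsilon/\sqrt N$ of a point $\omega'$ of the net. By \eqref{eq: lipschitz}, $T_{ij}^\omega V$ lies within $(k+2)\epsilon$ of $T_{ij}^{\omega'}W$. There are at most $C\epsilon^{-(d-1)(k+1)}$ choices of $(i,j,\omega',W)$, which proves the claim.

By the claim and \eqref{eq: caps},
\[
\sigma(\{h=k\})\leq C\epsilon^{\,n-(d-1)k}
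\]
for $k<n$. The same bound is trivial for $k=n$, where the exponent is at most $0$. Since $a>d-1$, we obtain
\[
\int_{\SB\setminus A_0}\epsilon^{ah}\,d\sigma\leq C\sum_{k=1}^{n}\epsilon^{\,n+(a-d+1)k}=o(\epsilon^n).
\]
The rest of $Z_\epsilon$ is $\sigma(A_0)$, which lies between $c\epsilon^n$ and $C\epsilon^n$ by \eqref{eq: caps}. Both assertions follow.
\end{proof}

\section{The Main Result}\label{sec: main}
We estimate the entropy first and its production second. Write $L=\log(1/\epsilon)$, so that
\begin{equation}\label{eq: log F}
\log F_\epsilon=-aLh-\log Z_\epsilon .
\end{equation}

\begin{theorem}\label{thm: entropy}
As $\epsilon\to0$, we have $H_N(F_\epsilon)=(n+o(1))L$.
\end{theorem}
\begin{proof}
By \eqref{eq: log F}, $H_N(F_\epsilon)=-\log Z_\epsilon-aL\langle h,F_\epsilon\rangle$. Since $h$ vanishes on $A_0$, we have $0\leq\langle h,F_\epsilon\rangle\leq np_\epsilon$. Now apply Lemma \ref{lem: normalization}.
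\end{proof}

\begin{theorem}\label{thm: production}
As $\epsilon\to0$, we have $D(F_\epsilon)\leq(2a+o(1))L$.
\end{theorem}
\begin{proof}
By Definition \ref{def: density}, a collision increases $h$ by at most $1$. Thus $Qh-h\leq1$ everywhere.

Let $V\in A_0$, say $V\in K(P_m,\epsilon)$. If $m\notin\{i,j\}$ then $T_{ij}^\omega$ fixes $P_m$, so \eqref{eq: lipschitz} with $\omega'=\omega$ gives $T_{ij}^\omega V\in K(P_m,\epsilon)$. Hence $h$ can increase only for the $N-1$ pairs that contain $m$, and
\[
Qh-h\leq (N-1)\binom N2^{-1}=\frac2N\qquad\text{on }A_0 .
\]
As $Q$ is self adjoint and fixes constants, \eqref{eq: log F} gives
\[
D(F_\epsilon)=aLN\,\langle Qh-h,F_\epsilon\rangle\leq aL\,(2+Np_\epsilon),
\]
and $p_\epsilon\to0$ by Lemma \ref{lem: normalization}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: main}]
By Theorems \ref{thm: entropy} and \ref{thm: production}, $0<H_N(F_\epsilon)<\infty$ for small $\epsilon$, and
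\[
\Gamma_N\leq\limsup_{\epsilon\to0}\frac{D(F_\epsilon)}{H_N(F_\epsilon)}\leq\frac{2a}{n}.
\]
This holds for every $a>d-1$, so $\Gamma_N\leq2(d-1)/n$. The remaining assertions follow from $n=(d-1)(N-1)+(N-2)\geq(d-1)(N-1)$ and $2/(N-1)\leq4/N$.
\end{proof}

\section{Final Remarks}\label{sec: final}
The same proof applies to Kac's original model on $\mathbb{S}^{N-1}(\sqrt N)$, where a collision rotates $(v_i,v_j)$ by an angle $\vartheta$. Lemma \ref{lem: collisions} is then immediate, with $\omega=(\cos\vartheta,\sin\vartheta)\in\mathbb{S}^1$. Take $P_m$ to be $\sqrt N$ times the $m$-th coordinate vector, set $n=N-1$, and replace $d-1$ by $1$. The result is $\Gamma_N\leq2/(N-1)$, the sharp upper bound of \cite{GWX}.

Theorem \ref{thm: main}, like the main theorem of \cite{Einav2}, concerns the infimum over all symmetric densities. The examples of \cite{Einav2} have the additional feature that their entropy is of order $N$. We make no such claim for ours, whose entropy tends to infinity while $N$ is fixed.

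Finally, \eqref{eq: main} is an equality when $N=2$. In that case $QF=1$ for every density $F$, so $D(F)=2H_N(F)-2\int\log F\,d\sigma\geq2H_N(F)$ by Jensen's inequality. We do not know whether the first inequality in \eqref{eq: main} is an equality for $N\geq3$.

\end{document}
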